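\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\les}{\leqslant}
\newcommand{\gre}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{\Large{\textbf{Random Finite Noncommutative Geometries:\\ Exact Solutions and Phase Transitions}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study the Barrett--Glaser model of quantum gravity, the distribution $e^{-\mathcal S(D)}\di D$ with quartic action on the Dirac operators of a matrix geometry of type $(p,q)$. It is a multi-trace model of $2^{p+q-1}$ Hermitian matrices, previously solved only for $p+q=1$. For every even $p+q$ we reduce it to a single complex matrix and solve it exactly at large $N$ in its isotropic phase, which contains all positive couplings $g$. Type $(0,2)$ is solved at every coupling. It has exactly one phase transition, of third order, at $g=-3\sqrt2$. For every other type with $p+q\gre2$ we prove spontaneous symmetry breaking at large negative coupling. For the even ones among them the free energy has a singular point in $[g_*,0]$, where $g_*=-2.74785\ldots$ is an explicit algebraic number. In type $(2,0)$ the singular point lies in $[g_*,-2]$. Finally, for $p+q=2$ we show that the isotropic phase has no Weyl law of dimension greater than one at the bottom of the spectrum.
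\end{abstract}

\tableofcontents

\section{Introduction and basics}

A \emph{spectral triple} $(\mathcal A,\mathcal H,D)$ describes a space through an algebra of functions and a Dirac operator, and it keeps its meaning when the algebra is noncommutative \cite{Connes}. If $\mathcal H$ is finite dimensional, so is the vector space of admissible Dirac operators. An integral over this space is a well-defined substitute for the integral over metrics in Euclidean quantum gravity.

Barrett and Glaser \cite{BG} simulated such integrals for the matrix geometries of type $(p,q)$ introduced in \cite{Barrett}, with the action $\tr(D^4+g_2D^2)$. They found evidence of a phase transition at negative $g_2$, and near it a spectrum resembling that of a manifold. Further simulations were carried out in \cite{Glaser,BDG}. Explaining these observations has been a central aim of the subject \cite{HKPV}.

The analytic theory began with Azarfar and Khalkhali \cite{AK}, who solved the formal model of type $(1,0)$ by blobbed topological recursion. The phases of the one-matrix types $(1,0)$ and $(0,1)$ were then worked out by Coulomb gas methods in \cite{KP0,DG,Bukor}. For $p+q\gre2$ much less is known. The action was expanded in traces in \cite{BG,PS}, and moments of type $(2,0)$ were bounded by the bootstrap in \cite{HKP}. A formula for the second moment when $p+q=2$ was proposed in \cite{KP1}, and its evaluation is stated as a conjecture in the survey \cite{KP2}. The general theory of multi-matrix models covers small or convex potentials \cite{GMS,JNP} and does not give closed formulas. To our knowledge, no quartic ensemble with $p+q\gre2$ has been solved, and none has been proved to have a phase transition.

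This paper addresses both problems. Our coupling $g$ is a fixed multiple of $g_2$, equal to it when $p+q=2$.
\begin{itemize}
\item For every even $p+q$ we compute the large $N$ free energy and spectral distribution whenever the ensemble is \emph{isotropic}, meaning that its matrices become traceless, mutually orthogonal and of equal norm (Theorem \ref{thm:exact}). Isotropy holds for all $g>0$. It holds for all $g\gre-2$ in type $(2,0)$, and for all real $g$ in type $(0,2)$.
\item Every type with $p+q\gre2$ has a phase transition (Theorem \ref{thm:main}). For even types other than $(0,2)$, isotropy fails below an explicit threshold $g_*=-2.74785\ldots$. The simulations of type $(2,0)$ in \cite{Glaser} place the transition between $-2.74$ and $-2.81$.
\item For $p+q=2$, the density of states of the isotropic phase does not vanish at zero like that of a manifold of dimension greater than one (Proposition \ref{prop:weyl}).
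\end{itemize}
Except in type $(0,2)$, we bound the critical coupling but do not determine it. We do not solve the broken phase, and for odd $p+q$ we obtain no closed formulas.

The starting point is that, for even $p+q$, the Hermitian matrices of the model are the components of one unconstrained complex matrix $Y$. The single-trace part of the action is a multiple of $\tr\big((Y^*Y)^2+gY^*Y\big)$, the complex matrix model of \cite{AMP}.\footnote{Combining two Hermitian matrices into a complex one is a familiar device for the $ABAB$ interaction \cite{KZJ}.} Apart from $(\tr\,Y^*Y)^2$, the multi-trace terms are of second order in finitely many order parameters. The main work is to decide when these order parameters vanish, in a range of couplings where the action is not convex.

We recall the setting. Let $d=p+q$ and $k=2^{\lfloor d/2\rfloor}$. Let $\gamma^1,\dots,\gamma^d$ be anticommuting unitaries acting irreducibly on $V=\mathbb C^k$, of which $p$ are Hermitian and $q$ are anti-Hermitian. There is an antiunitary $C$ and a sign $\epsilon'$ with $C\gamma^i=\epsilon'\gamma^iC$. For even $d$, the chirality $\Gamma$ is a Hermitian involution proportional to $\gamma^1\cdots\gamma^d$. For odd $d$ we put $\Gamma=1$.

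\begin{definition}
A \emph{matrix geometry of type $(p,q)$} is a real spectral triple in which $\mathrm M_N(\mathbb C)$ acts by left multiplication on $V\otimes\mathrm M_N(\mathbb C)$, the grading is $\Gamma\otimes1$, and the real structure is $v\otimes A\mapsto Cv\otimes A^*$.
\end{definition}

\section{Random matrix geometries of type \texorpdfstring{$(p,q)$}{(p,q)}}

We write $\tau$ for the normalized trace on any matrix algebra, $\|A\|_j=\tau(|A|^j)^{1/j}$, and $\|A\|$ for the operator norm. The letter $c$ denotes positive constants independent of $N$.

Let $I$ run over the $m=2^{d-1}$ subsets of $\{1,\dots,d\}$ of odd size, and let $\gamma^I$ be the ordered product. Put $(\omega_I,\epsilon_I)=(\gamma^I,1)$ if $\gamma^I$ is Hermitian, and $(\omega_I,\epsilon_I)=(\ci\gamma^I,-1)$ otherwise. The $\omega_I$ are Hermitian involutions, any two of which commute or anticommute, and
\begin{equation}\label{omega}
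\tau(\omega_I\omega_J)=\delta_{IJ},\qquad \epsilon'C\omega_IC^{-1}=\epsilon_I\omega_I .
\end{equation}
Some $\epsilon_I$ equals $1$ unless the type is $(0,1)$ or $(0,2)$: use one Hermitian gamma matrix, or three anti-Hermitian ones. By Barrett's classification \cite{Barrett}, the Dirac operators are
\begin{equation}
D=\sum_I\omega_I\otimes\big(K_I\otimes1+\epsilon_I\,1\otimes K_I^{\mathrm t}\big)\quad\text{on } V\otimes\mathbb C^N\otimes\mathbb C^N,
\end{equation}
where the $K_I$ are Hermitian, and $K_I$ is traceless if $\epsilon_I=-1$. Set $n=kN/2$ and
\begin{equation}
\mathcal S(D)=\frac k2\,\tr(D^4+gD^2)=2n^2\,\tau(D^4+gD^2),\qquad \di\PP=\frac{1}{Z_N(g)}\,e^{-\mathcal S(D)}\di D .
\end{equation}
After a rescaling of $D$, this is the model of \cite{BG} with $g_2=g\sqrt{k/2}$.

Write $K_I=X_I+s_I/2$ with $X_I$ traceless and $s_I$ real. Define
\[
G_{IJ}=\tau(X_IX_J),\qquad v=\sum_IG_{II},\qquad G^\circ_{IJ}=G_{IJ}-\frac vm\,\delta_{IJ},
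\]
and the order parameters
\[
\Omega_0=\sum_Is_I^2+\sum_{I\neq J}G_{IJ}^2\ \les\ \Omega=\sum_Is_I^2+\sum_{I,J}(G^\circ_{IJ})^2 .
\]
The measure $\PP$ is invariant under $D\mapsto-D$ and under conjugation by each $\gamma^i$. These maps change the signs of some of the $K_I$. For $I\ne J$ the product $\omega_I\omega_J$ is not a scalar, so it anticommutes with some $\gamma^i$. Hence each variable occurring in $\Omega_0$ is odd under a symmetry of the model.

\begin{definition}
The ensemble is \emph{symmetric} at the coupling $g$ if $\Omega_0\to0$ in probability as $N\to\infty$. It is \emph{isotropic} if $\Omega\to0$ in probability. An observable $f\gre0$ is \emph{macroscopic} if there are $\varepsilon,c>0$ with $\PP(f\les\varepsilon)\les e^{-cN^2}$ for large $N$.
\end{definition}

Thus symmetry is spontaneously broken when $\Omega_0$ is macroscopic. On $V\otimes\mathbb C^N$ consider
\[
\xi=\sum_I\omega_I\otimes X_I,\qquad \sigma=\sum_{\epsilon_I=1}s_I\,\omega_I\otimes1,\qquad \eta=\xi+\sigma,
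\]
and put $t=\tau(\sigma^2)$ and $M=\tau(\eta^2)=v+t$.

\begin{lemma}\label{lem:action}
We have $\tau(D^2)=2M-t$ and $\tau(D^4)=2\tau(\eta^4)-\tau(\sigma^4)+2Q(G)$, where
\[
Q(G)=\sum_{I,I',J,J'}G_{II'}G_{JJ'}\,\epsilon_J\epsilon_{J'}\big[2\tau(\omega_I\omega_{I'}\omega_J\omega_{J'})+\tau(\omega_I\omega_J\omega_{I'}\omega_{J'})\big].
\]
If $d$ is even, then $Q(G)=2v^2+Q(G^\circ)$. If $d=2$, then
\begin{equation}\label{Q2}
Q(G^\circ)=(G_{11}-G_{22})^2+4\epsilon_1\epsilon_2\,G_{12}^2,\qquad \tau(\sigma^4)=t^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $D=\sigma+\xi_L+\xi_R$, with $\xi_L=\sum\omega_I\otimes X_I\otimes1$ and $\xi_R=\sum\epsilon_I\omega_I\otimes1\otimes X_I^{\mathrm t}$. By \eqref{omega}, $\sigma+\xi_R$ is antiunitarily equivalent to $\epsilon'(\sigma+\xi_L)$, so the two operators have the same even moments. Expand $D^2$ and $D^4$ in words. A word containing $\xi_L$ exactly once, or $\xi_R$ exactly once, has trace zero. The only surviving words that contain both letters therefore contribute $4\tau(\xi_L^2\xi_R^2)+2\tau(\xi_L\xi_R\xi_L\xi_R)=2Q(G)$. This proves the first two formulas.

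For even $d$, the map $\omega\mapsto\ci\Gamma\omega$ permutes the set $\{\pm\omega_I\}$ and changes the sign of $\omega\omega_J\omega$. Hence $\sum_I\omega_I\omega_J\omega_I=0$. It follows that the symmetric bilinear form of $Q$ takes the value $2m\sum_IG_{II}$ on the pair $(1,G)$, which gives $Q(G)=2v^2+Q(G^\circ)$.

For $d=2$, the matrices $\omega_1,\omega_2$ anticommute. Then $\sigma^2=t$, $\sum G^\circ_{II'}\omega_I\omega_{I'}=0$ and $\sum G^\circ_{II'}\omega_I\omega_J\omega_{I'}=2\sum G^\circ_{JJ'}\omega_{J'}$, and \eqref{Q2} follows.
\end{proof}

\section{The corresponding complex matrix model}

Until Section \ref{sec:final}, $d$ is even. The $m=k^2/2$ matrices $\omega_I$ then form a basis of the Hermitian operators anticommuting with $\Gamma$. We add real variables $s_I$ for the indices with $\epsilon_I=-1$, and put
\[
\sigma'=\sum_{\epsilon_I=-1}s_I\,\omega_I\otimes 1,\qquad t'=\tau(\sigma'^2),\qquad \hat{\mathcal S}=\mathcal S(D)+n^2t' .
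\]
From now on $\PP$ is the measure with density proportional to $e^{-\hat{\mathcal S}}$. The new variables are Gaussians of size $1/n$, independent of $D$.\footnote{A similar Gaussian weight is used for type $(0,1)$ in \cite{Bukor}.} They multiply $Z_N(g)$ by a factor independent of $g$. Including them in $\Omega$ and $\Omega_0$, as we do, changes none of the properties defined above. We redefine
\begin{equation}
\eta=\xi+\sigma+\sigma'=\begin{pmatrix}0&Y^*\\ Y&0\end{pmatrix},\qquad W=Y^*Y,\qquad M=\tau(\eta^2)=\tau(W),
\end{equation}
with blocks given by $\Gamma$. Now $Y$ ranges over all of $\mathrm M_n(\mathbb C)=\mathrm M_{k/2}(\mathbb C)\otimes\mathrm M_N(\mathbb C)$.

Apply Lemma \ref{lem:action} to $\eta-\sigma'$ and expand in $\sigma'$. With $b_I=\tau(\eta^3\omega_I)$ we get
\begin{align}
\hat{\mathcal S}&=n^2\big(4\tau(W^2)+4gM+8M^2+\mathcal R\big),\qquad \mathcal R=\mathcal R_0+\mathcal R_1,\label{action}\\
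\mathcal R_0&=-(2g+16M)\,t+8t^2-2\tau(\sigma^4)+4Q(G^\circ).\label{R0}
\end{align}
Here $\mathcal R_1$ is a polynomial in $s,b,G$, of degree at most four in $\eta$. Each of its terms contains a factor $s_Ib_I$ or $s_Is_J$ with $\epsilon_I=\epsilon_J=-1$. By H\"older's inequality,
\begin{equation}\label{Rbound}
|\mathcal R_1|\les c\sqrt{t'}\,\big(1+\tau(W^2)\big),\qquad |\mathcal R|\les c\sqrt{\Omega}\,\big(1+\tau(W^2)\big).
\end{equation}

\subsection{Large-\texorpdfstring{$N$}{N} spectral distribution}

For $g\gre-3\sqrt2$, define $u\in(0,1]$ and $R$ by
\begin{equation}\label{gu}
g=\frac{1-5u-2u^2}{\sqrt{2u}},\qquad R=\sqrt{u/8}.
\end{equation}
The first expression is strictly decreasing in $u$. Set
\begin{equation}\label{sol1}
\begin{gathered}
M_g=R(1+u),\qquad \phi(g)=1-3u-\tfrac{11}4u^2-u^3-\tfrac12\log u,\\
\di\rho_g=\frac1{2\pi}\Big(8x+\frac{1-u}R\Big)\sqrt{\frac{4R-x}{x}}\di x\quad\text{on }[0,4R].
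\end{gathered}
\end{equation}
For $g\les-3\sqrt2$ set
\begin{equation}\label{sol2}
M_g=-\frac g6,\qquad \phi(g)=\frac14-\frac{g^2}3,\qquad \di\rho_g=\frac4\pi\sqrt{\big(\tfrac12-(x-M_g)^2\big)_+}\di x .
\end{equation}
Direct differentiation gives $\phi'=4M_g$, and $\phi''=-2u/(1+2u)$ in the first regime. So $\phi$ is of class $C^2$, and it is real analytic except at $-3\sqrt2$, where $\phi'''$ jumps.

Put $\mu_g=4g+16M_g$. It equals $(1-3u)/R$ in the first regime and $-8M_g$ in the second, and it increases from $-\infty$ to $\infty$ with $g$. The measure $\rho_g$ has mean $M_g$, and it is the equilibrium measure of the potential $4x^2+\mu_gx$ on $[0,\infty)$. Indeed, it is a semicircle law in the second regime, and in the first its Stieltjes transform is
\[
\frac12\Big(8z+\mu_g-\Big(8z+\frac{1-u}R\Big)\sqrt{1-4R/z}\,\Big).
\]
This is the known law of a Gaussian ensemble pushed against a wall \cite{DM}.

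Let $y$ be an $R$-diagonal element, free from a copy of $\mathrm M_{k/2}(\mathbb C)$, such that $y^*y$ has distribution $\rho_g$.\footnote{That is, $y$ is the product of a Haar unitary and a positive element free from it.} Write $\left(\begin{smallmatrix}0&y^*\\ y&0\end{smallmatrix}\right)=\sum_I\omega_I\otimes x_I$. We denote by $\nu_g$ the spectral distribution of
\begin{equation}\label{nu}
\sum_I\omega_I\otimes\big(x_I\otimes1+\epsilon_I\,1\otimes x_I^{\mathrm{op}}\big).
\end{equation}
Let $\mathrm{sp}(A)$ be the empirical spectral distribution of $A$, and $\mathcal W_j$ the Wasserstein distances. The distance from the proposed solution is measured by
\[
\mathcal E=\Omega+|M-M_g|+\mathcal W_1(\mathrm{sp}(W),\rho_g)+\mathcal W_1(\mathrm{sp}(D),\nu_g).
\]
On $\|\cdot\|_2$-bounded sets, $\mathcal E$ is a Lipschitz function of $Y$ for $\|\cdot\|_2$, uniformly in $N$.

\subsection{The reference ensemble}

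Let $\QQ$ be the probability measure proportional to $\exp(-n\tr(4W^2+\mu_gW))\di Y$.

\begin{lemma}\label{lem:ref}
Under $\QQ$ the following hold.
\begin{enumerate}[(a)]
\item Every moment of $\|Y\|$ is bounded in $N$. For $x>0$ and $0<\delta\les1$,
\[
\QQ(M\gre\EE_\QQ M+x)\les e^{-4n^2x^2},\qquad \EE_\QQ\, e^{\delta n^2\tau(W^2)}\les2e^{c\delta n^2}.
\]
\item The normalized trace of any word in $Y$, $Y^*$ and elements of $\mathrm M_{k/2}(\mathbb C)$ converges, in every $L^j$, to the trace of the same word in $y$. In particular $s,b,G^\circ$ and $M-M_g$ tend to zero in every $L^j$.
\item For each $\varepsilon>0$ there is $c>0$ with $\QQ(\mathcal E>\varepsilon)\les e^{-cn^2}$ for large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The law of $W$ is a Gaussian with Hessian $8n$, restricted to the convex cone $W\gre0$. So a function of $W$ that is $1$-Lipschitz for $\|\cdot\|_2$ exceeds its mean by $x$ with probability at most $e^{-4n^2x^2}$ \cite{BGL}. Dilating $W$ gives $8\,\EE\tau(W^2)+\mu_g\EE M=1$, so both means are bounded. The two inequalities in (a) follow, using the functions $M$ and $\|W\|_2$. For a unit vector $e$, the variable $\langle e,We\rangle$ has mean $\EE M$ and tails $e^{-4nx^2}$. A union bound over a net of the sphere bounds the moments of $\|W\|$.

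The measure $\mathrm{sp}(W)$ converges in probability to the equilibrium measure \cite[Chapter 5]{HP}. We may write $Y=U\Lambda U'$, where $\Lambda$ is the diagonal matrix of ordered singular values and $U,U'$ are Haar unitaries, all three independent. Voiculescu's asymptotic freeness theorem \cite[Section 5.4]{AGZ} and (a) give the first assertion of (b). The variables $s$ and $b$ are odd in $Y$. The real coordinates of $Y$ are uncorrelated with equal variances, so the limit of $G$ is scalar. This proves (b).

Let $\Lambda_0$ be the deterministic matrix of square roots of the quantiles of $\rho_g$. Concentration of $W$ gives $\|\Lambda-\Lambda_0\|_2\les\varepsilon$ outside an event of probability $e^{-cn^2}$. It therefore suffices to prove (c) for $U\Lambda_0U'$. For this matrix $\mathcal E\to0$ by asymptotic freeness, since the moments of $D$ are polynomials in the joint moments of the $K_I$. The exponential bound is concentration of measure on $\mathrm U_n\times\mathrm U_n$ \cite[Section 4.4]{AGZ}.
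\end{proof}

By \eqref{action} and the choice of $\mu_g$,
\begin{equation}\label{U}
\di\PP=\frac{e^{-n^2\mathcal U}}{\Xi_N(g)}\di\QQ,\qquad \mathcal U=8(M-M_g)^2+\mathcal R,\qquad \Xi_N(g)=\EE_\QQ\,e^{-n^2\mathcal U}.
\end{equation}
We call $s,b,G^\circ,M-M_g$ the \emph{small variables}. The function $\mathcal U$ is a polynomial in them, with no constant or linear terms.

The \emph{free energy} is $F_N(g)=-n^{-2}\log Z_N(g)$. We fix the arbitrary constant in $\di D$ by requiring $F_N(1)=\phi(1)$. Let $Z^0_N(\mu)$ be the partition function of $\QQ$, regarded as a function of $\mu=\mu_g$. Then $Z_N(g)$ is proportional to $e^{8n^2M_g^2}Z_N^0(\mu_g)\,\Xi_N(g)$. The derivative of $-n^{-2}\log Z_N^0$ is $\EE_\QQ M$, which is monotone in $\mu$ and tends to $M_g$. Since $M_g\mu_g'-16M_gM_g'=4M_g=\phi'$, integration gives
\begin{equation}\label{F}
F_N(g)=\phi(g)-n^{-2}\log\Xi_N(g)+n^{-2}\log\Xi_N(1)+o(1).
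\end{equation}

\section{The isotropic phase}

For $\delta>0$ consider the event $E_\delta=\{\mathcal R\gre-\delta(1+\tau(W^2))\}$. By \eqref{Q2}, \eqref{R0} and \eqref{Rbound}, there is $\varepsilon>0$ such that $E_\delta$ contains
\begin{equation}\label{events}
\begin{array}{llll}
\{\Omega\les\varepsilon\}&\text{in every even type},\qquad&\{\Omega_0\les\varepsilon\}&\text{if }d=2,\\[2pt]
\{t\les\varepsilon\}&\text{in type }(2,0),&\{t'\les\varepsilon\}&\text{in type }(0,2).
\end{array}
\end{equation}
In the last two types we used $Q(G^\circ)\gre0$, together with $\sigma'=0$ and $\sigma=0$ respectively.

\begin{lemma}\label{lem:compare}
Let $g$ be any real number.
\begin{enumerate}[(a)]
\item $\liminf n^{-2}\log\Xi_N(g)\gre0$.
\item If $\PP(E_\delta)\to1$ for every $\delta>0$, then $n^{-2}\log\Xi_N(g)\to0$, and $\mathcal E\to0$ in $\PP$-probability.
\item If $\liminf n^{-2}\log\Xi_N(g)>0$, then $\PP(E_\delta)\les e^{-cn^2}$ for some $\delta,c>0$ and all large $N$.
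\end{enumerate}
\end{lemma}

\begin{proof}
Jensen's inequality gives $n^{-2}\log\Xi_N\gre-\EE_\QQ\,\mathcal U$, which tends to zero by Lemma \ref{lem:ref}(b). For any event $A$ and $\delta\les1/2$, the Cauchy--Schwarz inequality and Lemma \ref{lem:ref}(a) give
\[
\Xi_N\,\PP(A\cap E_\delta)\les\EE_\QQ\big[e^{\delta n^2(1+\tau(W^2))};A\big]\les2e^{c\delta n^2}\,\QQ(A)^{1/2},
\]
with $c$ independent of $\delta$. Taking $A$ to be the whole space proves (c) and the first part of (b). For the second part take $A=\{\mathcal E>\varepsilon\}$, use (a) and Lemma \ref{lem:ref}(c), and choose $\delta$ small.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $p+q$ be even. Suppose that the ensemble is isotropic at $g$, or that $p+q=2$ and it is symmetric at $g$. Then $F_N(g)\to\phi(g)$, and in probability
\[
\tau(D^2)\to2M_g,\qquad \tau(K_IK_J)\to\frac{M_g}{m}\,\delta_{IJ},\qquad \mathrm{sp}(Y^*Y)\to\rho_g,\qquad \mathrm{sp}(D)\to\nu_g ,
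\]
where the limits are given by \eqref{gu}--\eqref{nu}. The ensemble is isotropic for every $g>0$. In type $(0,2)$ it is isotropic for every real $g$.
\end{theorem}

\begin{proof}
Let $g>0$. The function $\tau(D^4)$ is convex, and $2g\,\tau(D^2)+t'\gre c\|\eta\|_2^2$. So the Hessian of $\hat{\mathcal S}$ with respect to $\|\cdot\|_2$ is at least $cn^2$. The logarithmic Sobolev and Talagrand inequalities for $\PP$ \cite[Chapters 5 and 9]{BGL}, applied to the density in \eqref{U}, give
\[
\mathcal W_2(\QQ,\PP)^2\les c\,\EE_\QQ\|\nabla\mathcal U\|_2^2 .
\]
The gradient of each small variable is bounded by $c(1+\|Y\|^2)$. As $\mathcal U$ has no linear terms, each term of $\nabla\mathcal U$ keeps a small variable as a factor. By Lemma \ref{lem:ref} the right-hand side tends to zero. Hence $\mathcal E\to0$ under $\PP$, and the ensemble is isotropic.

In type $(0,2)$ we have $t'\to0$ under $\PP$ for every $g$. So \eqref{events} and Lemma \ref{lem:compare}(b) give $\mathcal E\to0$, and hence isotropy.

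Finally, the hypothesis of the theorem implies $\PP(E_\delta)\to1$ by \eqref{events}. Lemma \ref{lem:compare}(b), applied at $g$ and at $1$, and \eqref{F} give all the stated limits.
\end{proof}

In particular, for every real $g$,
\begin{equation}\label{F2}
F_N(g)=\phi(g)-n^{-2}\log\Xi_N(g)+o(1),\qquad \limsup F_N(g)\les\phi(g).
\end{equation}
For $d=2$, the formula proposed in \cite[Theorem 2.1]{KP1} reads $M=(\sqrt{g^2+8}-g)/16$ in our notation. As $g\to\infty$,
\[
\frac{\sqrt{g^2+8}-g}{16}=\frac1{4g}-\frac1{2g^3}+\frac{2}{g^5}+\cdots,\qquad M_g=\frac1{4g}-\frac1{2g^3}+\frac{33}{16g^5}+\cdots.
\]
So that formula is a close approximation, but it is not exact.

\section{Instability of the isotropic phase}

Let $g_*$ and $g_{**}$ be the couplings that correspond, by \eqref{gu}, to the positive roots of $2u^3+u^2=1$ and of $u(1+u)^2=1$ respectively:
\[
g_*=-2.74785\ldots,\qquad g_{**}=-1.82533\ldots.
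\]

\begin{proposition}\label{prop:unstable}
Suppose that $p+q$ is even, $(p,q)\neq(0,2)$ and $g<g_*$, or that $(p,q)=(1,1)$ and $g<g_{**}$. Then $\limsup F_N(g)<\phi(g)$, and $\Omega$ is macroscopic. If $p+q=2$, then $\Omega_0$ is macroscopic. In type $(2,0)$, so is $\tau(K_1)^2+\tau(K_2)^2$.
\end{proposition}

\begin{proof}
By \eqref{F2}, \eqref{events} and Lemma \ref{lem:compare}(c), it suffices to prove $\liminf n^{-2}\log\Xi_N(g)>0$. We deform the reference ensemble by the flow
\[
\frac{\di}{\di\alpha}Y_\alpha=\big(\psi(Y_\alpha)^*-\psi(Y_\alpha)\big)Y_\alpha,\qquad Y_0=Y,
\]
with $\psi(Y)=Y$ or $\psi(Y)=-\ci Y^2$. It preserves $W$. Under $\QQ$ we have $Y=UW^{1/2}$, with $U$ a Haar unitary independent of $W$, so for fixed $W$ this is a flow on $\mathrm U_n$.

Let $T_a$ be a Hilbert--Schmidt orthonormal basis of the anti-Hermitian matrices, and let $\partial_aY=T_aY$. The divergence of the flow with respect to Haar measure is $n^2\Theta=2\,\re\sum_a\tr(T_a\partial_a\psi)$. The identities $\sum T_a^2=-n$ and $\sum T_aAT_a=-\tr A$ give
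\[
\Theta=-2\,\re\tau(Y)\quad\text{if }\psi=Y,\qquad \Theta=-2\,\im\big(\tau(Y^2)+\tau(Y)^2\big)\quad\text{if }\psi=-\ci Y^2 .
\]
Changing variables and applying Jensen's inequality, we get
\begin{equation}\label{trial}
n^{-2}\log\Xi_N\gre\EE_\QQ\Big[-\mathcal U(Y_\alpha)+\int_0^\alpha\Theta(Y_\beta)\di\beta\Big].
\end{equation}
The $\alpha$-derivatives of the integrand are bounded by polynomials in $\|Y_\alpha\|=\|Y\|$. So we may expand to second order, with a remainder $O(\alpha^3)$ uniform in $N$, and compute the limits of the coefficients by Lemma \ref{lem:ref}(b). The small variables vanish in the limit at $\alpha=0$. Only the quadratic part of $\mathcal U$ therefore contributes, evaluated on their limiting velocities, which we mark by dots. Note that $\dot M=0$, and that words of odd degree in $y$ have trace zero.

First take $\psi=Y$. Choose $I_0$ with $\epsilon_{I_0}=1$, and choose the basis of $V$ so that the off-diagonal blocks of $\omega_{I_0}$ are identity matrices. If $w_I$ is the lower left block of $\omega_I$, then $s_I=\re\tau(w_I^*Y)$. By freeness,
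\[
\dot s_I=\re\tau\big(w_I^*(y^*y-y^2)\big)=M_g\,\delta_{II_0},\qquad \dot\Theta=-2M_g .
\]
Also $\dot G=0$, by parity. The term $\mathcal R_1$ does not contribute, because $\dot s_I=0$ when $\epsilon_I=-1$. By \eqref{R0}, the lower limit of the right-hand side of \eqref{trial} is
\[
\alpha^2M_g\big(2gM_g+16M_g^2-1\big)+O(\alpha^3).
\]
The bracket equals $\frac12(2u^3+u^2-1)$ in the regime \eqref{sol1}, and $4M_g^2-1\gre1$ in the regime \eqref{sol2}. So it is positive for all $g<g_*$, and a small $\alpha$ gives the claim.

In type $(1,1)$ take $\psi=-\ci Y^2$. We may assume $Y=(X_1+s_1)+\ci(X_2+s_2)$, so that $\tau(Y^2)-\tau(Y)^2=G_{11}-G_{22}+2\ci G_{12}$. Now $\dot s=0$ by parity, and the limiting velocity of $\tau(Y^2)$ is $2\ci\,\tau(y^{*2}y^2+y^4)=2\ci M_g^2$. Thus $\dot G_{12}=M_g^2$, $\dot G_{11}=\dot G_{22}$ and $\dot\Theta=-4M_g^2$. By \eqref{Q2} with $\epsilon_1\epsilon_2=-1$, the lower bound becomes
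\[
2\alpha^2M_g^2\big(8M_g^2-1\big)+O(\alpha^3).
\]
Since $8M_g^2=u(1+u)^2$ in the regime \eqref{sol1} and $M_g$ decreases with $g$, the coefficient is positive for all $g<g_{**}$.
\end{proof}

\section{Type \texorpdfstring{$(2,0)$}{(2,0)} at negative coupling}

In this section we extend the exact solution of type $(2,0)$ far into the non-convex region. We need a bound, with the optimal constant, on the Br\'ezin--Gross--Witten integral.\footnote{The structure of Bessel functions used in the proof is the Nikishin property found in \cite{CVA}.}

\begin{lemma}\label{lem:bgw}
For every $A\in\mathrm M_n(\mathbb C)$ we have $\int_{\mathrm U_n}e^{2\re\tr(UA)}\di U\les e^{\tau(A^*A)}$.
\end{lemma}

\begin{proof}
Call the integral $\mathcal Z(x)$, where $x_1,\dots,x_n$ are the eigenvalues of $A^*A$. Let $\Delta$ be the Vandermonde determinant and $h_j(x)=x^{j/2}I_j(2\sqrt x)$, with $I_j$ the modified Bessel function. For distinct $x_i$, it is known \cite{BRT,Bal} that $\mathcal Z(x)$ is a constant multiple of $\det(h_{j-1}(x_i))_{i,j=1}^n/\Delta(x)$.

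By the recurrence $h_{j+1}=xh_{j-1}-jh_j$, column operations replace $h_0,\dots,h_{n-1}$ by the first $n$ terms of the sequence $h_0,h_1,xh_0,xh_1,\dots$. Moreover
\[
h_0(x)=\prod_{l\gre1}\Big(1+\frac x{\theta_l}\Big),\qquad \frac{h_1(x)}{h_0(x)}=\frac{xh_0'(x)}{h_0(x)}=\sum_{l\gre1}\frac{x}{x+\theta_l},
\]
with $0<\theta_1<\theta_2<\cdots$. Divide the $i$-th row by $h_0(x_i)$ and truncate the sum over $l$. The columns become $x^a$ for $0\les a<\lceil n/2\rceil$, and $\sum_lx^{a+1}/(x+\theta_l)$ for $0\les a<\lfloor n/2\rfloor$. Modulo the former, the latter equal $\sum_l(-\theta_l)^{a+1}/(x+\theta_l)$. The Cauchy--Binet formula and the Cauchy--Vandermonde determinant now give, up to an overall sign,
\[
\Delta(x)\sum_{|L|=\lfloor n/2\rfloor}\frac{\Delta(\theta_L)^2\prod_{l\in L}\theta_l}{\prod_i\prod_{l\in L}(x_i+\theta_l)} .
\]
Remove the truncation by monotone convergence. As $\mathcal Z>0$, there are weights $p_L>0$, independent of $x$, such that
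\[
\mathcal Z(x)=\sum_Lp_L\prod_{i=1}^n\prod_{l\notin L}\Big(1+\frac{x_i}{\theta_l}\Big).
\]
Monotone convergence extends this to coinciding $x_i$. Since $\log(1+x/\theta)$ is concave in $x$, we conclude that $\mathcal Z(x)\les\mathcal Z(\bar x,\dots,\bar x)$, where $\bar x=\tau(A^*A)$. Finally,
\[
\mathcal Z(\bar x,\dots,\bar x)=\sum_{j\gre0}\frac{\bar x^j}{j!^2}\int|\tr\, U|^{2j}\di U\les e^{\bar x}.
\]
Indeed, the last integral is the dimension of the commutant of $\mathrm U_n$ on $(\mathbb C^n)^{\otimes j}$, which is at most $j!$.
\end{proof}

Define a function $J$ on $(0,\infty)$, up to a constant, by $J'(M_g)=-\mu_g$ for all $g$. Explicitly,
\begin{equation}\label{J}
MJ'(M)=\begin{cases}8M^2-(1+u)(1-u)^2&\text{if } 8M^2=u(1+u)^2,\ 0<u\les1,\\ 8M^2&\text{if }M\gre1/\sqrt2.\end{cases}
\end{equation}
We have $J''=8/u$ in the first range and $J''=8$ in the second.

\begin{lemma}\label{lem:calc}
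Let $-2\les g\les0$ and $z(M)=16M+2g-1/M$. Whenever $M>0$ and $z(M)\gre0$,
\[
\lambda(M):=4g+16M+J'(M)-\tfrac1{12}z(M)\big(16+M^{-2}\big)>0 .
\]
\end{lemma}

\begin{proof}
Substituting $4g=2z-32M+2/M$ gives
\[
12M\lambda=12P+Mz\,(8-M^{-2}),\qquad P=MJ'-16M^2+2 .
\]
We use $u$ to parametrize $M\les1/\sqrt2$ as in \eqref{J}. There $P=1-u^2-2u^3$.

If $8M^2\les1$, then $u<1/2$ and $12P>6$. Also $Mz\les16M^2-1$, and
\[
(16M^2-1)(M^{-2}-8)=24-128M^2-M^{-2}\les24-16\sqrt2<2 .
\]
So $\lambda>0$. If $8M^2\gre1$ and $u\les0.65$, then $P>0$ and the second term is nonnegative.

For all larger $M$ we use $Mz\gre16M^2-4M-1$. This gives $12M\lambda\gre A-B$, where
\[
A=32M^2-32M+\frac4M+\frac1{M^2},
\]
and $B=12(1+u)(1-u)^2$ for $u\les1$, while $B=0$ for $M\gre1/\sqrt2$. We have $MA=4+1/M-32M^2(1-M)$. This is at least $5-128/27>0$ for $M\les1$, and it is clearly positive for $M\gre1$. It remains to treat $0.65\les u\les1$. The function $A$ is convex in $M$, with derivative $28\sqrt2-40<0$ at $1/\sqrt2$. So both $A$ and $B$ decrease in $u$ on this range, and it suffices to compare their values at the ends of three subintervals:
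\[
A(0.7)>3.9>2.5>B(0.65),\quad A(0.8)>2.2>1.9>B(0.7),\quad A(1)>1>0.9>B(0.8),
\]
where the arguments are values of $u$.
\end{proof}

\begin{theorem}\label{thm:20}
The ensemble of type $(2,0)$ is isotropic for every $g\gre-2$. It is therefore described there by Theorem \ref{thm:exact}.
\end{theorem}

\begin{proof}
We may assume $-2\les g\les0$. By \eqref{events} and Lemma \ref{lem:compare}(b), it suffices to show that $\PP(t\gre\varepsilon)\to0$ for each $\varepsilon>0$. In this type $t=|\tau(Y)|^2\les M$, and by \eqref{Q2} and \eqref{R0},
\[
\mathcal U+\frac tM\gre8(M-M_g)^2+6t^2-z(M)\,t .
\]
Let $\chi$ be a standard complex Gaussian variable, so that $e^{|w|^2}=\EE\, e^{2\re(\chi w)}$ for $w\in\mathbb C$. Apply Lemma \ref{lem:bgw} to $A=\chi\sqrt{\beta/M}\,W^{1/2}$, with $0<\beta<1$. This gives
\[
\EE_\QQ\big[e^{\beta n^2t/M}\,\big|\,W\big]\les\EE\, e^{\beta|\chi|^2}=\frac1{1-\beta}.
\]
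With $\beta=1-n^{-2}$ and $t\les M$ we get $\EE_\QQ[e^{n^2t/M}\,|\,W]\les en^2$. Consequently
\begin{equation}\label{Leps}
\Xi_N\,\PP(t\gre\varepsilon)\les en^2\,\EE_\QQ\,e^{-n^2L_\varepsilon(M)},\qquad L_\varepsilon(M)=8(M-M_g)^2+\min_{r\gre\varepsilon}\big(6r^2-z(M)r\big).
\end{equation}

The Laplace transform of $n^2M$ under $\QQ$ is a ratio of two values of $Z_N^0$, whose asymptotics were found before \eqref{F}. By the G\"artner--Ellis theorem \cite{DZ}, $M$ satisfies the large deviation upper bound at speed $n^2$ with rate
\[
\mathcal I(M)=J(M)-J(M_g)+\mu_g(M-M_g)\gre4(M-M_g)^2 .
\]
The function $L_\varepsilon$ is continuous, tends to $+\infty$ as $M\to0$, and is at least $-\frac83M^2-c(1+M)$. Since $\frac83<4$, the tail bound in Lemma \ref{lem:ref}(a) makes large $M$ negligible. Varadhan's lemma \cite{DZ} then bounds the right-hand side of \eqref{Leps} by $\exp(-n^2\inf(\mathcal I+L_\varepsilon)+o(n^2))$. By Lemma \ref{lem:compare}(a), we only need this infimum to be positive.

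The function $z$ is increasing; let $M_1$ be its zero. Put $\ell=\mathcal I+L_0$. On $[M_1,\infty)$ we have $\ell'=\lambda$, which is positive by Lemma \ref{lem:calc}. On $(0,M_1]$ we have $\ell=\mathcal I+8(M-M_g)^2$, a strictly convex function with minimum $0$ at $M_g$. As $\ell'(M_1)>0$, it follows that $M_g<M_1$, and that $\ell>0$ except at $M_g$. At that point $z<0$, so $L_\varepsilon(M_g)>0$. Thus $\mathcal I+L_\varepsilon$ is positive everywhere. It tends to infinity at both ends of $(0,\infty)$, so its infimum is positive.
\end{proof}

\section{Density of states near zero}

On a manifold of dimension $a$, the number of Dirac eigenvalues in $[-x,x]$ grows like $x^a$. Barrett and Glaser observed behaviour of this kind, below a cut-off, close to the transition. For $d=2$ we show that it does not occur at the bottom of the limiting spectrum in the isotropic phase.

For $d=2$, the off-diagonal block of $D$ is $Y\otimes1+1\otimes Y'$ up to a term of size $|s|$, where $Y'$ is one of $\pm Y^{\mathrm t},\pm\overline Y$. These operations preserve $\QQ$. So in all three types $\nu_g$ is the symmetrized distribution of $|T|$, where $T=y\otimes1+1\otimes y$.

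\begin{proposition}\label{prop:weyl}
Let $p+q=2$ and $g\in\mathbb R$. There is $c>0$ such that
\[
\int\log\big(1+\delta^2/x^2\big)\di\nu_g(x)\gre c\,\delta\qquad(0<\delta\les1).
\]
Hence there is no $a>1$ for which $\nu_g([-x,x])=O(x^a)$ as $x\to0$.
\end{proposition}

\begin{proof}
Let $\beta$ be the Brown measure of $y$, and put $L(z,\delta)=\tau\log(|y+z|^2+\delta^2)$. We use four known facts.
\begin{enumerate}[(i)]
\item The measure $\beta$ is rotation invariant and gives full mass to an open ring. The symmetrized law of $|y+z|$ is the free convolution of those of $|y|$ and of the constant $|z|$ \cite{HL}.
\item For $z$ in a compact subset of the ring and $0<\delta\les1$, the Stieltjes transform of this convolution at $\ci\delta$ is bounded away from zero \cite[Theorem 2.2]{BES}. Equivalently, $\partial_\delta L(z,\delta)\gre c$.
\item There are matrices $Y_n$ of bounded norm that converge to $y$ in $*$-distribution, and whose eigenvalue distributions converge to $\beta$ \cite{Sniady}.
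\item The Brown measure of $T$ is the convolution $\beta*\beta$ \cite[Proposition 6.11]{Schultz}.
\end{enumerate}
Let $T_n=Y_n\otimes1+1\otimes Y_n$, and put the second factor in triangular form. Then $T_n$ is block triangular with diagonal blocks $Y_n+z_j$, where the $z_j$ are the eigenvalues of $Y_n$. By the Cauchy--Binet formula, $\det(T_n^*T_n+\delta^2)$ is a sum of squared moduli of minors of $T_n$, weighted by powers of $\delta^2$. Keep only the minors that use equally many rows and columns from each block. These factor over the blocks, so
\[
\det(T_n^*T_n+\delta^2)\gre\prod_j\det\big(|Y_n+z_j|^2+\delta^2\big).
\]
By (iii), in the limit this gives $\int\log(x^2+\delta^2)\di\nu_g\gre\int L(z,\delta)\di\beta$. By (iv) there is equality at $\delta=0$. Both sides are then finite, because rotation invariance gives $L(z,0)\gre L(0,0)=\int\log x\di\rho_g>-\infty$. Subtracting and using (i) and (ii) proves the inequality.

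If $\nu_g([-x,x])=O(x^a)$ with $1<a<2$, integration by parts shows that the integral is $O(\delta^a)$, a contradiction. The case $a\gre2$ reduces to this one.
\end{proof}

In type $(0,2)$ this applies to the limiting Dirac spectrum at every coupling, including the critical one. In types $(2,0)$ and $(1,1)$, a Weyl law of dimension two near zero is possible only where the ensemble fails to be symmetric.

\section{Phase transitions}\label{sec:final}

We now allow $d$ of either parity and return to the notation of Section 2.

\begin{proposition}\label{prop:all}
Let $(p,q)\neq(0,1),(0,2)$. The ensemble is symmetric for $g>0$. There is $g_1<0$ such that $\Omega_0$ is macroscopic for every $g<g_1$.
\end{proposition}

\begin{proof}
The space of Dirac operators has dimension $\kappa\les mN^2\les4n^2$. For $g>0$ the Hessian of $\mathcal S$ is at least $cn^2$, so the Poincar\'e inequality gives $\mathrm{Var}(f)\les cn^{-2}\,\EE\|\nabla f\|_2^2$. Summing over linear coordinates, which have mean zero, gives $\EE\,\tau(D^2)\les c$. Hence $s_I$ and $G_{IJ}$ have variance $O(n^{-2})$. The variables occurring in $\Omega_0$ have mean zero by symmetry, so $\EE\,\Omega_0\to0$.

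Now let $h=-g/2\gre1$. Up to an additive constant, $\mathcal S=2n^2\|D^2-h\|_2^2$. We first show that there is $\varepsilon>0$, independent of $N$, such that
\begin{equation}\label{gap}
\Omega_0\les\varepsilon\quad\Longrightarrow\quad\|D^2-h\|_2^2\gre\frac{h^2}{2m+2}.
\end{equation}
This is clear if $\tau(D^2)\gre3h$. Otherwise $(s,G)$ lies in a compact set independent of $N$. By Lemma \ref{lem:action} and $\tau(\eta^4)\gre M^2$,
\[
\|D^2-h\|_2^2\gre2M^2-\tau(\sigma^4)+2Q(G)-2h(2M-t)+h^2,
\]
and the right-hand side is a continuous function of $(s,G)$. Suppose $\Omega_0=0$. Since $\tau(\omega_I\omega_J\omega_I\omega_J)=\pm1$, with the plus sign when $I=J$, we have
\[
Q(G)\gre v^2+2\sum_IG_{II}^2\gre(1+2/m)\,v^2 .
\]
The right-hand side above is then at least $(1+1/m)(2v)^2-2h(2v)+h^2\gre h^2/(m+1)$. Compactness gives \eqref{gap}.

Normalize $\di D$ so that the unit ball of $\|\cdot\|_4$ has volume one. Choose $I_0$ with $\epsilon_{I_0}=1$. Then $D_0=\sqrt h\,\omega_{I_0}\otimes1\otimes1$ is a Dirac operator with $D_0^2=h$. On the ball $\|D-D_0\|_4\les h^{-1/2}$ we have $\|D^2-h\|_2\les3$. Therefore
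\[
\int e^{-2n^2\|D^2-h\|_2^2}\di D\gre e^{-18n^2}h^{-2n^2}.
\]
On the other hand, $\|D^2-h\|_2\gre\big|\|D\|_4^2-h\big|$. Split the space into the ball $\|D\|_4^2\les2h$ and the shells $jh<\|D\|_4^2\les(j+1)h$, $j\gre2$. This gives
\[
\int e^{-n^2\|D^2-h\|_2^2}\di D\les\sum_{j\gre1}\big((j+1)h\big)^{2n^2}e^{-n^2(j-1)^2}\les(ch)^{2n^2},
\]
with $c$ independent of $h$. Combining these two bounds with \eqref{gap},
\[
\PP(\Omega_0\les\varepsilon)\les\exp\Big(-n^2\Big(\frac{h^2}{2m+2}-4\log h-c\Big)\Big).
\]
The inner bracket is positive for all large $h$.
\end{proof}

The limit of $F_N$ is not known to exist in the broken phase, so for even $d$ we work with $F=\liminf F_N$.

\begin{theorem}\label{thm:main}
The quartic Dirac ensemble of every type $(p,q)$ with $p+q\gre2$ has a phase transition, in the following sense.
\begin{enumerate}[(i)]
\item In type $(0,2)$, $F_N(g)\to\phi(g)$ for every real $g$. The limit has exactly one singular point, $g=-3\sqrt2$, where its third derivative jumps and the support of $\rho_g$ detaches from the origin.
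\item In every other type, the ensemble is symmetric for $g>0$, and its symmetry is spontaneously broken for all sufficiently negative $g$.
\item If $p+q$ is even and $(p,q)\ne(0,2)$, there is $g_c\in[g_*,0]$ such that $F_N\to\phi$ on $[g_c,\infty)$ and $F$ is not real analytic at $g_c$.
\item In type $(2,0)$ we have $g_*\les g_c\les-2$, and symmetry is broken for every $g<g_*$. In type $(1,1)$ we have $g_{**}\les g_c\les0$, and symmetry is broken for every $g<g_{**}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem \ref{thm:exact}, \eqref{sol1} and \eqref{sol2}. Part (ii) is Proposition \ref{prop:all}.

For (iii), each $F_N$ is concave, and so is $F$. The inequality $x^4+gx^2\gre(x/2)^4+(x/2)^2-c$ and a rescaling of $D$ give $F_N(g)\gre F_N(1)-c$. With \eqref{F2}, this shows that $F$ is finite, hence continuous. We have $F=\phi$ on $(0,\infty)$ by Theorem \ref{thm:exact}, and $F<\phi$ on $(-\infty,g_*)$ by Proposition \ref{prop:unstable}. So there is a least $g_c$ such that $F=\phi$ on $[g_c,\infty)$, and it lies in $[g_*,0]$. On that half-line $F_N\to\phi$, by \eqref{F2}.

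Since $g_*>-3\sqrt2$, the function $\phi$ is analytic near $g_c$. If $F$ were analytic there too, the two functions would agree on a neighbourhood of $g_c$, contradicting minimality. Part (iv) follows in the same way from Theorem \ref{thm:20} and Proposition \ref{prop:unstable}.
\end{proof}

We close by comparing with the simulations of Glaser \cite{Glaser}. In type $(2,0)$, the pseudo-critical points for $5\les N\les10$ lie between $-2.74$ and $-2.81$, and the averaged estimate is $-2.78\pm0.29$. This suggests that $g_c=g_*$, which we have not proved. In type $(1,3)$ our lower bound is $\sqrt2\,g_*=-3.886\ldots$ in the coupling $g_2$, and the measured value is $-3.70\pm0.35$. In type $(1,1)$ only the range $-3.5\les g\les-2$ was scanned. Theorem \ref{thm:main} shows that symmetry is broken throughout that range, so this type has a transition at $g_c\gre-1.826$ which the scan did not reach.

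\end{document}
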